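\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the model theoretic Baire category theorem for simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{subclaim}[theorem]{Subclaim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\fo}{\text{ forks over }}
\newcommand{\tlow}{\tilde\tau^f_{low}}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of Shami's Baire category theorem for $\tlow$-sets in a simple
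theory in which the extension property is first-order. The proof uses only compactness and the
basic calculus of forking, and it does not require the language to be countable.
\end{abstract}

\section{Introduction}
This note gives a shorter proof of the main theorem of Shami's paper [S2]. Baire category arguments
for topologies defined by forking go back to the work of Hrushovski [H0] and Pillay [P] on
unidimensional theories. Shami used a finer argument of this kind in [S1], and isolated the general
principle in [S2, Theorem 3.5]. Informally, it starts from a set defined by a chain of forking
conditions, each point of which has in its algebraic closure a non-algebraic point of one of
countably many ``closed'' sets. It concludes that one of these closed sets, relativized to finitely
many parameters, contains an unbounded forking-open set. For a later application see [S3].

The proof in [S2], which is the only one we know of, imports its key step from [S1, Theorem 8.7]:
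minimal unbounded fibers of $\tilde\tau^f$-sets are forking-open. It then chooses a maximal sequence
of parameters and merges two chains of forking conditions level by level. We work with the chains
themselves, keeping all their variables free, and call them towers. The point is that the element to
be controlled can then be made a level of the tower. It is inserted where it becomes algebraic in a
single realization. After this move no fiber has to be minimal, and the open set comes from a direct
elimination of quantifiers (Lemma \ref{open}). The element now sits at the top of one chain and at
the bottom of the part of the other that lies above it, so the two are joined by a second use of the
same insertion (Lemma \ref{insert}). These two lemmas are proved in full, and the proof of the
theorem quotes nothing from [S1] or [S2]. Free variables also let us name the solutions of an
algebraic formula instead of isolating their types, which removes the assumption that the language
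is countable.

Several ideas are taken from the earlier proofs. The use of a decreasing sequence and compactness,
the attention to the level at which an element becomes algebraic, and the use of a non-forking
extension to combine witnesses come from [S2], which follows [S1]. Lemma \ref{open} is a variant of
the openness results of [S1, Section 8], and its first step is a many-level form of the transitivity
argument in [S1, Lemma 3.11].

For background on simple theories we refer to [W]. Throughout, $T$ is a complete simple theory in a
possibly many-sorted language $L$ of any size, and $\CC$ is its monster model. Sets of parameters
are small. Lower-case letters stand for finite tuples of elements or of variables, and barred
letters for finite, possibly empty, sequences of such tuples. If $\bar c=(c_1,\dots,c_k)$, then
$c_{\le i}=c_1\dots c_i$ and $c_{<i}=c_1\dots c_{i-1}$. We write $a\ind{A}B$ when $\tp(a/AB)$ does
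not fork over $A$.

\section{Preliminaries}
We use the following standard properties of forking without comment ([K], [W, Chapter 2]). Forking
equals dividing. Independence is invariant and symmetric, satisfies extension, and holds whenever
one side is algebraic over the base. It is transitive: if $A\subseteq B\subseteq C$, then
$a\ind{A}C$ iff $a\ind{A}B$ and $a\ind{B}C$. A formula $\phi(c,t)$ forks over $A$ iff it has no
solution $g$ with $g\ind{A}c$. Adding dummy variables to $t$ does not affect this, and a formula
that implies a finite disjunction of formulas forking over $A$ forks over $A$.

\begin{remark}\label{base}
Let $A\subseteq B$. If $\phi(c,t)$ forks over $B$, then it forks over $A$. The converse holds when
$c\ind{A}B$.
\end{remark}

\begin{proof}
The first statement holds because $B$-indiscernible sequences are $A$-indiscernible. For the second,
suppose $g$ is a solution with $g\ind{B}c$. Symmetry and transitivity give $c\ind{A}Bg$, so
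$g\ind{A}c$.
\end{proof}

The next three definitions are those used in [S2].

\begin{definition}
1) The sets $\{a\mid \phi(a,t)\fo A\}$, for $\phi(x,t)\in L(A)$, are the \emph{basic $\tau^f$-open
sets over $A$}. Their unions are the \emph{$\tau^f$-open} (or \emph{forking-open}) sets over $A$.

\noindent 2) A \emph{$\tau^f_\infty$-open set over $A$} is a union of type-definable $\tau^f$-open
sets over $A$.

\noindent 3) An $A$-invariant set is \emph{unbounded} if it has a member that is not algebraic over
$A$.
\end{definition}

\begin{definition}
1) A formula $\phi(x,t)\in L$ is \emph{low in $t$} if there is $N<\omega$ such that, for every
indiscernible sequence $(c_i\mid i<\omega)$, the set $\{\phi(c_i,t)\mid i<\omega\}$ is
$N$-inconsistent whenever it is inconsistent.

\noindent 2) \emph{The extension property is first-order} in $T$ if for all
$\phi(t,y),\psi(y,z)\in L$ the set
$$Q_{\phi,\psi}=\{a\mid \text{there is no } b\models\psi(y,a)\text{ such that }\phi(t,b)\fo a\}$$
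is type-definable (see [BPV, Proposition 4.5]).
\end{definition}

\begin{definition}\label{families}
Let $\bar y=(y_1,\dots,y_r)$, where $r\ge 0$.

\noindent 1) A \emph{generalized uniform family of $\tlow$-sets} is a relation $\UU(x,\bar y)$ of
the form
$$\exists w_1\dots w_l\,\exists\tilde x\ \Big[\rho(\tilde x,x,\bar y,w_1,\dots,w_l)\wedge
\bigwedge_{i=0}^{r+l}\big(\phi_i(\tilde x,t_i)\fo s_{\le i}\big)\Big],$$
where $(s_1,\dots,s_{r+l})=(y_1,\dots,y_r,w_1,\dots,w_l)$, $\rho\in L$, and each $\phi_i\in L$ is
low in $t_i$. When $r=0$, it is called a \emph{$\tlow$-set over $\emptyset$}.

\noindent 2) A relation $\FF(x,\bar y)$ is a \emph{generalized uniform family of $\tlow$-closed
sets} if its complement is a union of relations $\UU(x,\bar y)$ as in 1).
\end{definition}

\begin{remark}\label{definability}
1) If $\phi(x,t)$ is low in $t$, then ``$\phi(x,t)$ forks over $z$'' is a type-definable relation of
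$x,z$.

\noindent 2) Suppose the extension property is first-order, and let $\delta(u,v),\chi(u,v,t)\in L$.
Then the relation $\exists v\,[\delta(u,v)\wedge(\chi(u,v,t)\fo u)]$ is Stone-open in $u$.
\end{remark}

\begin{proof}
1) Let $N$ witness lowness. The relation says that there is a $z$-indiscernible sequence
$(x_i\mid i<\omega)$ with $x_0=x$ such that $\bigwedge_{i<N}\phi(x_i,t)$ is inconsistent. This is a
projection of a partial type.

\noindent 2) Its complement is $Q_{\phi,\psi}$, where $\phi(t,u'v)$ is $\chi(u',v,t)$ and
$\psi(u'v,u)$ is $u'=u\wedge\delta(u,v)$.
\end{proof}

\section{The Theorem}

\begin{definition}
Let $u_1,\dots,u_k$ be disjoint tuples of variables, called \emph{blocks}. A \emph{tower}
$W(u_1,\dots,u_k)$ is a finite conjunction of $L$-formulas in $\bar u$ and of \emph{clauses}
$$\phi(\bar u,t)\fo u_{\le j},$$
where $0\le j\le k$ and $\phi\in L$ is low in $t$. We call $u_{\le j}$ the \emph{base} of the
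clause.
\end{definition}

Towers are type-definable over $\emptyset$, by Remark \ref{definability}(1). Dummy parameter
variables do not affect lowness, so a tower remains a tower when new blocks are appended at the end.
Every relation $\UU(x,\bar y)$ as in Definition \ref{families}(1) has the form
\begin{equation}\label{asTower}
\exists\bar w\ V(\bar y,\bar w,x)\quad\text{for a tower }V,
\end{equation}
with $\bar w=(w_1,\dots,w_l,\tilde x)$.

New blocks can also be inserted in the middle. Let $W(\bar y,\bar v)$ be a tower, where $\bar v$
consists of at least one block, and let $\bar w$ be a sequence of new blocks. Replace each base
$\bar yv_{\le j}$ with $j\ge1$ by $\bar y\bar wv_{\le j}$, and leave the other bases alone. The
result is a tower in $(\bar y,\bar w,\bar v)$, which we denote by $W[\bar w]$.

\begin{lemma}\label{insert}
$W[\bar w]$ implies $W$. Conversely, if $W(\bar d,\bar e)$ holds and
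$\bar f\ind{\bar de_1}\bar e$, then $W[\bar w](\bar d,\bar f,\bar e)$ holds.
\end{lemma}

\begin{proof}
Both statements follow from Remark \ref{base}. For the second, note that
$\bar d\bar e\ind{B}\bar f$ whenever $B=\bar de_{\le j}$ and $j\ge1$.
\end{proof}

\begin{lemma}\label{open}
Suppose the extension property is first-order. Let $W(\bar y,z,\bar v)$ be a tower in which $z$ is a
single block. Then for every $\bar d$ the set
$$\UU=\{b\mid\exists\bar v\ W(\bar d,b,\bar v)\}$$
is type-definable and $\tau^f$-open over $\bar d$.
\end{lemma}

\begin{proof}
Type-definability follows from compactness. Rename the blocks $u_1,\dots,u_k$, with $z=u_{m+1}$, and
add dummy variables so that all clauses have the same $t$. Let $\bar c$ realize $W$, with
$c_{\le m}=\bar d$. We find a basic $\tau^f$-open set over $\bar d$ that contains $c_{m+1}$ and is
contained in $\UU$.

We first reduce to clauses that involve only one block beyond their base. Consider a clause
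``$\phi(\bar u,t)$ forks over $u_{\le j}$'' of $W$. No solution $g$ of $\phi(\bar c,t)$ satisfies
$g\ind{c_{<i}}c_i$ for all $i>j$, since transitivity would give $g\ind{c_{\le j}}\bar c$. So by
compactness there are $L$-formulas $\chi_i(u_{\le i},t)$ such that $\chi_i(c_{\le i},t)$ forks over
$c_{<i}$ and $\bar c$ satisfies
\begin{equation}\label{cover}
\forall t\ \Big(\phi(\bar u,t)\rightarrow\bigvee_{j<i\le k}\chi_i(u_{\le i},t)\Big).
\end{equation}
By taking disjunctions we may use the same $\chi_1,\dots,\chi_k$ for all clauses (an unneeded
$\chi_i$ is $t\ne t$). Let $\delta_k(\bar u)$ be the conjunction of the formulas (\ref{cover}), one
for each clause, and of the $L$-formulas in $W$. Then $\bar c$ satisfies
\begin{equation}\label{steps}
\delta_k(\bar u)\wedge\bigwedge_{i=1}^k\big(\chi_i(u_{\le i},t)\fo u_{<i}\big).
\end{equation}
Moreover (\ref{steps}) implies $W$, because for $i>j$ a formula that forks over $u_{<i}$ forks over
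$u_{\le j}$.

Now we eliminate $u_k,\dots,u_{m+2}$ in turn. Given $\delta_i\in\tp(c_{\le i})$ with $i\ge m+2$,
Remark \ref{definability}(2) provides $\delta_{i-1}(u_{<i})\in\tp(c_{<i})$ that implies
\begin{equation}\label{down}
\exists u_i\ \big[\delta_i(u_{\le i})\wedge\big(\chi_i(u_{\le i},t)\fo u_{<i}\big)\big].
\end{equation}
The set
$$\{b\mid\delta_{m+1}(\bar d,b)\text{ holds and }\chi_{m+1}(\bar d,b,t)\fo\bar d\}$$
contains $c_{m+1}$. It is the basic $\tau^f$-open set over $\bar d$ given by the formula
$\neg\delta_{m+1}(\bar d,z)\vee\chi_{m+1}(\bar d,z,t)$. If $b$ belongs to it, then applying
(\ref{down}) for $i=m+2,\dots,k$ extends $(\bar d,b)$ to a realization of (\ref{steps}); the forking
conditions with $i\le m$ concern only $\bar d$ and already hold. Hence $b\in\UU$.
\end{proof}

For a set $\Theta$ of formulas $\theta(x',x)$, let $\acl_\Theta(a)$ be the set of all $b$ such that
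$\theta(b,a)$ holds for some $\theta\in\Theta$, and let
$\acl_\Theta(X)=\bigcup_{a\in X}\acl_\Theta(a)$. The following is [S2, Theorem 3.5], without the
assumption that $T$ is countable.

\begin{theorem}\label{main}
Let $T$ be a simple theory in which the extension property is first-order. Suppose we are given:

\noindent 1) a set $\Theta=\{\theta_i(x'_i,x)\}_{i<\omega}$ of $L$-formulas such that
$\theta_i(x'_i,a)$ has finitely many solutions for all $i$ and $a$;

\noindent 2) a non-empty $\tlow$-set $\UU_0(x)$ over $\emptyset$;

\noindent 3) $\emptyset$-invariant sets $F_n(x_n)$, for $n<\omega$, with no member algebraic over
$\emptyset$;

\noindent 4) for each $n$ and each $\bar y=(y_1,\dots,y_r)$, a generalized uniform family
$\FF_n^{\bar y}(x_n,\bar y)$ of $\tlow$-closed sets such that
$F_n\subseteq\FF_n^{\bar y}(\CC,\bar d)$ for all $\bar d$.

\noindent Suppose that $\acl_\Theta(a)$ meets $\bigcup_nF_n$ for every $a\in\UU_0$. Then there are
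$n<\omega$, a finite tuple $\bar d$ with corresponding variables $\bar y$, and an unbounded
$\tau^f_\infty$-open set $\UU^*$ over $\bar d$ such that
$$\UU^*\subseteq\FF_n^{\bar y}(\CC,\bar d)\cap\acl_\Theta(\UU_0).$$
\end{theorem}

\begin{proof}
Say that a tower $W'$ \emph{refines} $W$ if it is consistent, its variables include those of $W$,
and it implies $W$. We suppose that there is no $\UU^*$ as required, and derive a contradiction from
the following.

\begin{subclaim}\label{sub}
Let $W$ be a consistent tower and $z$ a tuple of its variables such that $W$ implies
$z\in\acl_\Theta(\UU_0)$. Then for each $n$, some refinement of $W$ implies $z\notin F_n$.
\end{subclaim}

Grant this for now. By (\ref{asTower}) there is a consistent tower $W_0$ that implies $x\in\UU_0$.
Enumerate $\Theta\times\omega$ in order type $\omega$. Given $W_s$ and the $s$-th pair $(\theta,n)$,
take a realization of $W_s$, and let $N\ge0$ be the number of solutions of $\theta(x',x)$ in it.
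Append to $W_s$ new blocks $z_1,\dots,z_N$ and the formula saying that these are exactly the
solutions of $\theta(x',x)$. This gives a refinement of $W_s$. Applying the subclaim to
$z_1,\dots,z_N$ in turn, we refine it to a tower $W_{s+1}$ which implies that no solution of
$\theta(x',x)$ lies in $F_n$. By compactness the towers $W_s$ have a common realization. The value
of $x$ in it is some $a\in\UU_0$ such that $\acl_\Theta(a)$ misses every $F_n$, contrary to the
hypothesis.

\medskip
\noindent\textbf{Proof of Subclaim \ref{sub}.} We may assume that $W$ has a realization
$\bar c=(c_1,\dots,c_k)$ in which the value $b$ of $z$ lies in $F_n$, since otherwise $W$ itself
will do. As $b\in\acl(\bar c)\setminus\acl(\emptyset)$, there is $m<k$ with
$$b\in\acl(c_{\le m+1})\setminus\acl(c_{\le m}).$$
Cut $\bar c$ after its $m$-th term, say $\bar c=(\bar d,\bar e)$, and write $W=W(\bar y,\bar v)$
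accordingly. Insert a new copy $z'$ of $z$ at the cut, and let $W'(\bar y,z',\bar v)$ be the tower
$W[z']\wedge z'=z$. By Lemma \ref{insert}, $W'$ implies $W$, and $W'(\bar d,b,\bar e)$ holds because
$b\in\acl(\bar de_1)$. Put
$$\UU^*=\{b'\mid\exists\bar v\ W'(\bar d,b',\bar v)\}.$$
This set is $\tau^f_\infty$-open over $\bar d$ by Lemma \ref{open}. It is unbounded, as it contains
$b$, and it is contained in $\acl_\Theta(\UU_0)$. So by our supposition some $b'\in\UU^*$ lies
outside $\FF_n^{\bar y}(\CC,\bar d)$.

By (\ref{asTower}), there are a tower $V(\bar y,\bar w,z')$, with $\bar w$ new, and a sequence
$\bar f$ such that $V(\bar d,\bar f,b')$ holds and $V$ implies $\neg\FF_n^{\bar y}(z',\bar y)$. By
4), $V$ implies $z'\notin F_n$. Choose $\bar e'$ such that $W'(\bar d,b',\bar e')$ holds; by
extension we may take $\bar e'\ind{\bar db'}\bar f$. Now insert $\bar w$ into $W'$ between $\bar y$
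and $z'$. Then
$$V\wedge W'[\bar w]$$
is a tower in $(\bar y,\bar w,z',\bar v)$. By Lemma \ref{insert} it is realized by
$(\bar d,\bar f,b',\bar e')$ and implies $W'$. So it refines $W$ and implies $z=z'\notin F_n$.
\end{proof}

\section{Applications}
The applications in [S2] follow from Theorem \ref{main} as they do there. We record one of them for
a language of arbitrary size, using the argument of [S2, Corollaries 4.6 and 4.7]. It needs the
following result, which played no part above.

\begin{fact}[{[S0, Proposition 2.13]; see also [S2, Fact 2.8]}]\label{wm}
Let $\UU$ be an unbounded $\tau^f$-open set over $A$, and suppose there is $m<\omega$ with
$SU(b/A)\le m$ for all $b\in\UU$. Then, over some set $B$ obtained by adding finitely many elements
to $A$, there is a formula of $SU$-rank $1$ whose solutions lie in $\UU\cup\acl(B)$.
\end{fact}

\begin{corollary}
Suppose the extension property is first-order in $T$ and every formula is low. Let $\Theta$ and
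$\UU_0$ be as in 1) and 2) of Theorem \ref{main}. Suppose that for every $a\in\UU_0$ there is
$b\in\acl_\Theta(a)$ with $0<SU(b)<\omega$. Then, over some finite set $B$, there is a formula of
$SU$-rank $1$ whose solutions lie in $\acl_\Theta(\UU_0)\cup\acl(B)$.
\end{corollary}

\begin{proof}
For $i,m<\omega$, let $F_{i,m}$ be defined by $0<SU(x'_i)<m$, and let $\FF_{i,m}^{\bar y}$ be
defined by $SU(x'_i/\bar y)<m$. Then $F_{i,m}\subseteq\FF_{i,m}^{\bar y}(\CC,\bar d)$ for all
$\bar d$. By finite character and symmetry, $SU(b/\bar d)\ge m$ iff there are tuples $e_1,\dots,e_m$
and $L$-formulas $\phi_1,\dots,\phi_m$ such that each $\phi_j(b,\bar d,e_{<j},t_j)$ holds of $e_j$
and forks over $\bar de_{<j}$. For fixed $\phi_1,\dots,\phi_m$ this is a relation as in Definition
\ref{families}(1): let $\tilde x$ be a copy of all the other variables, and use $t\ne t$ at the
remaining levels. So Theorem \ref{main} applies, and Fact \ref{wm} applies to the set $\UU^*$ that
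it provides.
\end{proof}

\end{document}
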